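\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}

\title{Growth and Local Optimization Generate Every Degree Exponent Above Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze Brede's model of network evolution, in which new nodes attach at random and, between arrivals, nodes make $T$ attempts to shorten their own pathlengths by rewiring. Simulations suggested power law degree distributions in a window of $T$, with exponents between $2.1$ and $4.5$, and only exponents above $3$ when rewiring is strictly local. For strictly local rewiring and one link per new node we prove a power law tail without cut-off for every $T>0$. Its exponent is $1+1/\beta(T)$, where $\beta(T)$ is the limit of the leading eigenvalues of explicit finite matrices. The exponent is continuous in $T$ and takes every value in $(2,\infty)$. For global rewiring and any number of links per node we prove that the tail is exponentially bounded, which rules out the scale-free point reported near $T=70$.\\

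\noindent{\bf key words: complex networks, optimization, scale-free networks, branching processes}
\end{abstract}

\section{Introduction}

Many empirical networks are described as scale-free (SF), meaning that the fraction of nodes of degree at least $k$ decays like $k^{1-\alpha}$, often with $2<\alpha<3$. The best understood explanation is preferential attachment \cite{BA}. It can be realized by local attachment rules \cite{KR,Vazquez} and analyzed rigorously with branching processes \cite{RTV}.

A second explanation is optimization \cite{Sole,FKP}. Here mathematical analysis has more than once limited what the simulations seemed to show. The trade-off model of \cite{FKP} is far from SF for almost all scalings of its parameter \cite{BBBCR}, and competition-induced attachment gives a power law only up to a finite cut-off \cite{BBCDK}. Unlimited power laws do arise when popularity is part of the objective \cite{PSO}. In all three growth models a node optimizes once, on arrival.

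Brede \cite{Brede} proposed a model in which arrivals attach blindly, but all nodes keep rewiring to reduce their own average distance. His main numerical finding is that SF networks appear without fine tuning if rewiring has a finite range $r$. Power laws were seen over about one decade of the timescale ratio $T$, with $2.1<\alpha<4.5$ for ranges $2\le r\le4$. Strictly local rewiring, $r=2$, appeared to permit only $\alpha>3$. Global rewiring appeared to give $\alpha=2$ near $T=70$, with a cut-off that grows algebraically in the system size.

We know of no analytical result on the degrees in this model. Local distance-improving swaps have been studied at fixed network size \cite{CL}. Power laws have been observed in simulations of a related game \cite{Bilo}. For growth with local rewiring but no selection, rate equations give an exponential distribution with a few outliers \cite{CR}.

In this paper we first show that global rewiring is never SF. We then determine the exponent for $r=2$ and one link per new node, keeping the original undirected rewiring rule, acceptance rule and update schedule. The power law holds for all $T>0$, and this single parameter produces every exponent $\alpha>2$.

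\section{Model Description}

Starting from a fixed connected network, the model of \cite{Brede} repeats the following round.
\begin{itemize}
\item[1.] A new node links to $m$ distinct old nodes, chosen uniformly.
\item[2.] There follow $\lfloor T\rfloor$ rewiring attempts, and one more with probability $T-\lfloor T\rfloor$. An attempt picks a uniform node $x$, a uniform link $xy$ of $x$ and, independently, a uniform eligible destination $z$. It replaces $xy$ by $xz$ if this strictly reduces $\sum_w d(x,w)$, where $d$ is the graph distance.
\end{itemize}
In \emph{global} rewiring every other node not adjacent to $x$ is eligible. In \emph{local} rewiring the nodes at distance $2$ from $x$ are eligible. Attempts that have no eligible destination, or would disconnect the network, fail.

Let $k_x$ be the degree of $x$. Let $Q_N(k)$ be the expected fraction of nodes of degree at least $k$ after the round that brings the size to $N$. Constants $C$ may change from line to line and may depend on $T$ and other fixed parameters. The \emph{drift} of a quantity is the conditional expected rate of its change.

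\section{Global Rewiring and Growth}

\begin{theorem}\label{global}
For global rewiring with any $m\ge1$ and $T\ge0$, put $\mu=m+(2m+1)T$. Then, for all $N$ and $k$,
\[
Q_N(k)\le C\Bigl(1+\frac1{2\mu}\Bigr)^{-k}.
\]
The expected maximum degree is $O(\log N)$.
\end{theorem}

\begin{proof}
For $0\le k\le n-2$ we have $1/(n-1-k)\le(1+k)/(n-1)$. At size $n$, a given node is therefore the destination of an attempt with conditional probability at most
\[
\frac1n\sum_{x:\,k_x\le n-2}\frac1{n-1-k_x}\le\frac{\sum_x(1+k_x)}{n(n-1)}\le\frac{2m+1}{n}+\frac C{n^2}.
\]
A degree increases only when the node is a destination or is chosen by an arrival. With $\xi=1+1/(2\mu)$, one round thus multiplies $\E\xi^{k_i}$ by at most $1+1/(2n)+C/n^2$. The $i$th node has $\E\xi^{k_i}\le C(N/i)^{1/2}$ at size $N$, so $\sum_i\E\xi^{k_i}\le CN$. Markov's and Jensen's inequalities give the two claims.
\end{proof}

The cut-off can grow with $T$, but not with $N$. The behaviour observed near $T=70$ must therefore be a finite-size effect.

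\section{Local Rewiring and Growth}

From now on rewiring is local, $m=1$, and the initial network is a tree. Replacing $xy$ by $xz$ keeps the tree connected only if $z$ is adjacent to $y$. Let $Y$ be the component of $y$ after deleting $xy$, and $Y'$ the component of $z$ after deleting $yz$. The move brings $x$ one step closer to $Y'$ and one step farther from $Y\setminus Y'$. It is accepted exactly when $|Y'|>|Y|/2$, a standard criterion for swaps on trees \cite{CL}. In particular, each link of $x$ has at most one acceptable destination.

Root the tree at a centroid. The \emph{branch} $B_v$ consists of $v$ and its descendants. We write $S_v$ for its size and $c_v$ for the number of children of $v$. Accepted moves that alter a branch holding less than an eighth of all nodes are of two kinds.
\begin{itemize}
\item A \emph{lift}: $x$ moves its link from its parent $y$ to its grandparent $z$.
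\item A \emph{pivot}: $x$ moves its link from its child $y$ to a child $z$ of $y$ with $S_z>S_y/2$. Then $y$ becomes a child of $z$.
\end{itemize}
In both cases $c_y$ falls by one, $c_z$ rises by one, and no other degree changes.

We measure time by the logarithm of the network size. Each node then receives a new leaf (a \emph{birth}) at rate $1$ and makes attempts at rate $T$. Let $s_x=\sum_{y\sim x}(k_y-1)$ be the number of nodes at distance $2$ from $x$. Each acceptable move of $x$ has rate
\begin{equation}\label{rate}
q_x=\frac{T}{k_xs_x}\le\frac{T}{(1+c_x)c_y}
\end{equation}
for every neighbor $y$ of $x$ in the branch under consideration, with equality if $x$ is a leaf. So all moves of $x$ together have rate at most $T/c_y$, and the children of a node are lifted at total rate at most $T$.

Call the branches of the children of $v$ its \emph{limbs}, and write $\bullet$ for the one-node tree. The branch $B_v$ changes only as follows.
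\begin{itemize}
\item[(a)] At rate $1$, a birth at $v$ creates a limb $\bullet$.
\item[(b)] A limb makes a \emph{regular transition}. This is a birth at one of its nodes (rate $1$ each), or a lift or pivot by one of its nodes $x$ other than its root (rate $q_x$ each). Lifting a child of the root splits the limb into two limbs. These rates depend only on the limb itself.
\item[(c)] A limb is \emph{disturbed}, that is, removed or rearranged without change of size. The cause is a move of its root, a pivot by $v$, or a pivot by the parent of $v$. Each cause has rate at most $T/c_v$, so each limb is disturbed at rate at most $3T/c_v$.
\item[(d)] At rate at most $T$, a pivot by the grandparent of $v$ adds a limb of size less than $S_v$.
\end{itemize}
The rates in (c) and (d) depend on the rest of the network. We therefore define a \emph{node process} to be any adapted jump process of finite rooted trees that makes transitions (a) and (b) at exactly these rates, and (c) and (d) at arbitrary predictable rates within these bounds. All our estimates are uniform over node processes.

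The size $S$ of a node process increases by one at rate $S$, and otherwise at most doubles at rate at most $T$. Computing drifts gives
\begin{equation}\label{size}
\begin{gathered}
S(t)^ae^{-a(1+T)t}\ \text{ is a supermartingale for }0<a\le1,\\
\E S(t)^2\le S(0)^2e^{3(1+T)t}.
\end{gathered}
\end{equation}
We pass from the network to node processes by following a node from its arrival, as in the fringe method of Aldous \cite{Aldous}.

\begin{lemma}\label{limit}
Fix $t>0$. Every sequence $N\to\infty$ has a subsequence along which the degree of node $\lceil Ne^{-t}\rceil$ at size $N$ converges in law to $1+c(t)$, where $c(t)$ is the number of limbs of a node process started from $\bullet$.
\end{lemma}

\begin{proof}
Put $i=\lceil Ne^{-t}\rceil$. Spread the steps of round $n$ over the time interval from $\log((n-1)/i)$ to $\log(n/i)$. Stop when the branch of node $i$ first exceeds a fixed size $R$. Until then there are finitely many possible states and transitions, and for large $N$ the list (a)--(d) is complete.

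A round lasts $(1+O(1/n))/n$. It produces a given birth with probability $1/(n-1)$. It contains on average $T$ attempts, each performing a given acceptable move with probability $q_x/(Tn)$. Hence the compensator of the counting process of each transition in (a) or (b) is within $o(1)$ of its integrated rate. The compensator increments for (c) and (d) obey the integrated bounds up to $o(1)$.

It follows that the counting processes and compensators are jointly tight, and that the limiting compensators are Lipschitz. Two transitions occur within time $\eta$ of each other with probability $O(\eta)+o(1)$, so jumps do not merge. The compensated processes are $L^2$-bounded martingales and remain martingales in the limit \cite[Chs.~VI, IX]{JS}. Every limit is thus a stopped node process. Finally, each round multiplies the expected stopped size by at most $1+C/n$. The stopping has probability $O(1/R)$ and is removed by a diagonal argument.
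\end{proof}

At a hub, any one limb is rarely disturbed. This suggests the \emph{free process}, a forest of limbs that evolve independently by (b) alone. It is a branching process whose types are finite rooted trees. Its roots never move, and in computing $q_x$ each root counts as linked to one outside parent. The branch of any node of the free process is a node process.

Let $Z_t$ be the number of limbs in the free process. Let $M_tf(\tau)$ be the expected sum of $f$ over the limbs at time $t$, starting from one limb $\tau$. The generator of $M_t$ is the matrix $A$ given by
\begin{equation}\label{A}
Af(\tau)=\sum_{\substack{\text{regular}\\\text{transitions of }\tau}}\text{rate}\times\Bigl(\sum_{\text{resulting limbs }\sigma}f(\sigma)-f(\tau)\Bigr).
\end{equation}
Each row has finitely many nonzero entries. Put $V_\theta(\tau)=|\tau|^\theta$, where $|\tau|$ is the number of nodes. Then $AV_1=V_1$ and $A1\le T$, and $Z_t$ is dominated by a Yule process of rate $T$.

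Let $A_L$ be the restriction of $A$ to trees with at most $L$ nodes. Its off-diagonal entries are nonnegative. It is irreducible, since births lead from $\bullet$ to any tree and splits lead back. Let $\lambda_L$ be its Perron eigenvalue and $g_L$ its positive eigenvector, extended by zero to larger trees. The $\lambda_L$ increase with $L$ and are at most $\min(1,T)$. Define
\begin{equation}
\beta=\beta(T)=\lim_{L\to\infty}\lambda_L .
\end{equation}
The entries of $e^{tA_L}$ count limbs whose predecessors never exceeded size $L$, so they increase to those of $M_t$. Since $e^{tA_L}g_L=e^{\lambda_Lt}g_L$, we get
\begin{equation}\label{diag}
M_t(\sigma,\sigma)\le e^{\beta t}\quad\text{for every }\sigma .
\end{equation}
We can now state the main result.

\begin{theorem}\label{main}
For every $T>0$ we have $0<\beta(T)<1$, and there are $0<C_1\le C_2<\infty$ such that for all $k\ge1$
\[
C_1k^{-1/\beta}\le\liminf_{N\to\infty}Q_N(k)\le\limsup_{N\to\infty}Q_N(k)\le C_2k^{-1/\beta}.
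\]
The degree exponent $\alpha(T)=1+1/\beta(T)$ is continuous in $T$, and its range is exactly $(2,\infty)$. For all $T\ge7/2$ it satisfies $2<\alpha(T)<3$.
\end{theorem}

Section~\ref{hubs} shows that the free process grows like $e^{\beta t}$ with $\beta>0$. Section~\ref{tails} deduces the power law, and Section~\ref{between} treats the dependence on $T$.

\section{Hub Formation}\label{hubs}

We begin by showing that limbs multiply exponentially, however slow the optimization is.

\begin{lemma}\label{positive}
$\beta>0$ for every $T>0$.
\end{lemma}

\begin{proof}
For a node $w$ in a limb, let $\pi(w)=\prod_y1/c_y$, the product over its proper ancestors. This is the probability that a downward random walk from the root visits $w$. The sum of $\pi$ over any one depth is therefore at most $1$.

Start from $\bullet$ and follow the limb containing the original root $o$. Put
\[
f_j=\sum_{\text{leaves }w\text{ at depth }j}\pi(w),\qquad b_j=\sum_{z\text{ at depth }j}\frac{\pi(z)}{1+c_z}.
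\]
We claim that for $j=1,2,3$
\begin{equation}\label{fj}
\text{drift of }f_j\ \ge\ -Cf_j+\tfrac T2f_{j+1}+b_{j-1}.
\end{equation}
A leaf $w$ at depth $j$ ceases to be a leaf, or changes its ancestors, only through a birth at $w$ or a move of $w$ or of an ancestor. These events have bounded total rate. Otherwise $\pi(w)$ decreases only when an ancestor $y$ gains a child. This has rate at most $(1+T)(1+c_y)$ and removes a fraction $1/(1+c_y)$ of $\pi(w)$. Together these losses give $-Cf_j$. A leaf $w$ at depth $j+1$ with parent $x$ is lifted at rate $T/c_x$ and then contributes at least $c_x\pi(w)/2$ to $f_j$. A birth at a node $z$ at depth $j-1$ contributes $\pi(z)/(1+c_z)$. This proves \eqref{fj}.

Suppose that $\E\int_0^\infty f_1\,dt<\infty$. As $0\le f_j\le1$, integrating \eqref{fj} for $j=1,2,3$ in turn shows that $b_0,f_2,f_3$ and $b_2$ also have finite expected integrals. By \eqref{rate}, $o$ gains children at rate at most $1+Tc_ob_2$. The sum of $1/(1+c_o)$ over these gains, evaluated just before each, thus has expectation at most $\E\int_0^\infty(b_0+Tb_2)\,dt<\infty$. But births alone give infinitely many gains, and the $i$th term is at least $1/i$. This is a contradiction.

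Limbs $\bullet$ split off from $o$ at rate $Tf_1$. Hence $y(t)=M_t(\bullet,\bullet)$ satisfies $y(t)\ge e^{-t}$ and
\[
y(t)\ge\int_0^tT\,\E f_1(s)\,y(t-s)\,ds.
\]
By the divergence just proved, there are $\lambda>0$ and $0<t_1<t_2$ with $\int_{t_1}^{t_2}e^{-\lambda s}T\,\E f_1(s)\,ds\ge1$. Induction over intervals of length $t_1$ gives $\inf_te^{-\lambda t}y(t)>0$. By \eqref{diag}, $\beta\ge\lambda$.
\end{proof}

The remaining difficulty is that $\beta$ is defined through limbs of bounded size. A very large limb might disintegrate faster, and rare events of this kind could change the tail. We exclude this by showing that the nodes inside a large limb become hubs themselves and block the nodes below them. The following potential measures how far a node is from doing so.

Fix $L$ with $\lambda=\lambda_L>0$, and scale $g=g_L$ to have maximum $1$. In a node process, select either all limbs or all except the one containing a marked node. Let $H$ be the sum of $g$ over the selected limbs, so $H\le c_v$. Let $\mathcal D\psi$ be the drift of $\psi(H)$ due to (a), and to (b) and (c) acting on selected limbs.

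\begin{lemma}\label{potential}
There are $\delta,\kappa>0$, $K\ge4$ and a nonincreasing $\psi:[0,\infty)\to(0,1-\delta]$ such that
\begin{equation}\label{psi}
\mathcal D\psi+\frac{2T}{\max(1,H)}\bigl(1-\psi(H)\bigr)\le-\kappa\psi(H).
\end{equation}
Moreover $\psi(H)\le K/H$, with equality whenever $\psi(H)<1/2$.
\end{lemma}

\begin{proof}
Transitions of limbs larger than $L$ cannot decrease $H$, so we may ignore them. Regular transitions of the other limbs have total rate at most $CH$, change $H$ by at most $2$, and give it drift $\lambda H$. Disturbances have total rate at most $3T$ and lower $H$ by at most $1$.

Take $\psi=\min(\psi_1,\psi_2)$, where
\[
\psi_1=1-\delta e^{a\min(H,\,2K+1)},\qquad \psi_2=K/H,\qquad \delta=\tfrac12e^{-a(2K+1)}.
\]
Note that $\psi_1\ge1/2$. At each $H$ it suffices to check \eqref{psi} for the function attaining the minimum.

If this is $\psi_2$, then $H>K$. By Taylor's formula the left side is at most
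\[
-\frac{\lambda K}H+\frac{CK}{H^2}+\frac{2T}H\le-\frac\lambda2\cdot\frac KH ,
\]
once $K$ is fixed large enough. This choice does not depend on $a$.

Otherwise $H<2K$. Births at $v$ contribute $-\delta e^{aH}(e^{ag(\bullet)}-1)$. All other terms together are at most $(2CK+5T)\delta e^{aH}$. For large $a$ the sum is at most $-\delta$. Take $\kappa=\min(\lambda/2,\delta)$.
\end{proof}

For a node $w$ in the free process, let $D_t(w)$ be its depth in its limb. Let $\rho_w\le\infty$ be the time at which it becomes a root.

\begin{lemma}\label{block}
If $w$ has initial depth $j$ and initial weight $\pi(w)$, then
\begin{align}
\E\Bigl[\exp\Bigl(\kappa\int_0^{\rho_w}D_s(w)\,ds\Bigr);\ \rho_w<\infty\Bigr]&\le(1-\delta)^j,\label{deep}\\
\Prob(\rho_w\le t)&\le\pi(w)(8Tt)^j.\label{shallow}
\end{align}
\end{lemma}

\begin{proof}
Call the set of proper ancestors of $w$ its line. An ancestor $y$ leaves the line when its child towards $w$ is lifted, or is the destination of a pivot by the parent of $y$. By \eqref{rate} this has rate at most $2T/c_y$.

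Let $H_y$ be the sum of $g$ over the side limbs of $y$, meaning those not containing $w$. Consider the product $X=\prod_y\psi(H_y)$ over the line. Transitions affect it as follows.
\begin{itemize}
\item Births at $y$ and regular transitions of its side limbs change only $H_y$.
\item Disturbing a side limb of $y$ can increase only the factor of $y$. A lifted limb joins the parent of $y$ or splits off. A pivot onto the root of the limb inserts that root into the line, with a new factor below $1$.
\item If $y$ leaves the line, its factor is replaced by $1$. What remains of its branch is separated from $w$, or becomes a new side limb of another ancestor, or a limb of $w$. No other factor increases.
\item Any other transition can only increase $H$ at the parent of $w$ or insert a new factor.
\end{itemize}
Summing \eqref{psi} over the line shows that $X$ has drift at most $-\kappa D_t(w)X$. So $X_t\exp(\kappa\int_0^tD_s(w)\,ds)$ is a nonnegative supermartingale. Since $X_0\le(1-\delta)^j$ and $X=1$ at time $\rho_w$, \eqref{deep} follows.

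For \eqref{shallow}, give each initial ancestor $y$ the factor $\min(1,8T(t-s)/c_y)$ at time $s$ until it first leaves the line, and the factor $1$ afterwards. A transition can increase only the factor of the node that loses a child. A factor equal to $1$ cannot increase. A factor below $1$ has time derivative $-8T/c_y$. Leaving the line adds at most $2T/c_y$ to its drift. Losing a side limb requires $c_y\ge2$, has rate at most $3T$, and raises the factor by at most $1/(c_y-1)\le2/c_y$. The total drift is nonpositive, so the product is a supermartingale. It starts at no more than $\pi(w)(8Tt)^j$ and at time $t$ equals $1$ on $\{\rho_w\le t\}$.
\end{proof}

Thus few shallow nodes become roots, and nodes that stay deep for long almost never do. Together these facts show that large limbs disintegrate slowly.

\begin{lemma}\label{large}
For $0<\theta<\gamma<1$ there are $u>0$ and a finite set $F$ of trees such that $M_uV_\theta\le e^{\gamma u}V_\theta$ outside $F$.
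\end{lemma}

\begin{proof}
Start from $\tau$ with $|\tau|=n$. Put $u=\ell^3$ and $d=\ell^2$ for a large integer $\ell$. Call a node $w$ of $\tau$ shallow if $\int_0^dD_s(w)\,ds\le d^2/2$, and deep otherwise. We cover the limbs at time $u$ by four classes.

\emph{Limbs with a shallow root.} Let $R$ be their number. A shallow node has depth at most $d$ for at least half of the times $s\in[0,d]$. At time $s$ the expected number of limbs is at most $e^{Td}$. By \eqref{shallow} and the Markov property, each contains on average at most $\sum_{j\le d}(8Tu)^j$ nodes of depth at most $d$ that are roots at time $u$. Averaging over $s$,
\[
\E R\le2e^{Td}(1+8Tu)^d=e^{o(u)}\qquad(\ell\to\infty),
\]
uniformly in $\tau$. The expected total size is $ne^u$. By H\"older's inequality these limbs contribute at most $(\E R)^{1-\theta}(ne^u)^\theta=e^{\theta u+o(u)}n^\theta$ to $M_uV_\theta(\tau)$.

\emph{Limbs of size at most $\zeta n$, where $\zeta=e^{-Tu/\theta}$.} They contribute at most $e^{Tu}(\zeta n)^\theta=n^\theta$.

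\emph{Larger limbs with a deep root.} Their sizes satisfy $S^\theta\le(\zeta n)^{\theta-1}S$. For $w$ at initial depth $j$, Cauchy--Schwarz with \eqref{size} and \eqref{deep} gives
\[
\E\bigl[S_w(u);\ w\text{ deep},\ \rho_w\le u\bigr]\le S_w(0)\,e^{3(1+T)u/2}(1-\delta)^{j/2}e^{-\kappa d^2/4}.
\]
The initial branches at any one depth have total size at most $n$. Summing over $w$ and $j$, the contribution is at most $Cn^\theta e^{C\ell^3-\kappa\ell^4/4}$. This is at most $n^\theta$ for large $\ell$.

\emph{Larger limbs with a root born after time $0$.} Use $S^\theta\le(\zeta n)^{\theta-2}S^2$. The expected number of births is at most $ne^u$, and each new node has $\E S^2\le e^{3(1+T)u}$. The contribution is at most $C(\ell)n^{\theta-1}$.

Altogether $M_uV_\theta(\tau)\le(e^{\theta u+o(u)}+2+C(\ell)/n)\,n^\theta$. Choose $\ell$ large, and then let $F$ contain all trees up to a sufficiently large size.
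\end{proof}

From here we use standard tools: finite truncation of nonnegative matrices \cite{Seneta}, a drift condition as the source of an eigenfunction \cite{BCGM}, and the many-to-few decomposition of moments \cite{HR}. We include the arguments.

\begin{lemma}\label{spectral}
Let $0<\theta<\beta$.
\begin{itemize}
\item[(i)] $M_tV_\theta\le Ce^{\beta t}V_\theta$ for all $t\ge0$.
\item[(ii)] There is $h$ with $Ah=\beta h$, $h(\bullet)=1$ and $0\le h\le CV_\theta$.
\item[(iii)] $\E_\bullet Z_t\ge e^{\beta t}/C$.
\item[(iv)] For each integer $p\ge1$ with $p\theta<\beta$, $\E_\tau Z_t^p\le C|\tau|^{p\theta}e^{p\beta t}$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{large} with $\theta<\gamma<\beta$, and write $V=V_\theta$.

(i) For $\sigma,\sigma'\in F$, irreducibility and \eqref{diag} give
\[
M_t(\sigma,\sigma')\le M_{t+1}(\sigma,\sigma)/M_1(\sigma',\sigma)\le Ce^{\beta t}.
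\]
Expand $M_u^i$ as a sum over sequences of types, and split each sequence at its first and last visits to $F$. This gives
\[
M_{iu}V\le e^{\gamma iu}V+CV\sum_{j+j'\le i}e^{\gamma(j+j')u}e^{\beta(i-j-j')u}\le Ce^{\beta iu}V .
\]
Intermediate times are covered by $M_sV\le(M_s1)^{1-\theta}(M_sV_1)^\theta\le e^{(1+T)s}V$.

(ii) Scale $g_L$ so that $g_L(\bullet)=1$. If $\sigma'$ arises from $\sigma$ by a birth, the eigenvalue equation gives $g_L(\sigma')\le(1+(1+T)|\sigma|)g_L(\sigma)$. So $g_L$ is bounded on $F$, uniformly in $L$. Take $L$ with $\lambda_L>\gamma$. If $g_L/V$ attained its maximum at $\tau\notin F$, we would have
\[
e^{\lambda_Lu}g_L(\tau)\le M_ug_L(\tau)\le e^{\gamma u}g_L(\tau),
\]
which is impossible. Hence $g_L\le CV$. Let $h$ be a pointwise subsequential limit. It satisfies $Ah=\beta h$ because the rows of $A$ are finite.

(iii) The sum of $h$ over the forest and the total jump rate are both bounded by multiples of the total size, which is a Yule process. Dynkin's formula therefore applies and gives $M_th=e^{\beta t}h$. Taking $2\theta<\beta$ and using Cauchy--Schwarz and (i),
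\[
e^{2\beta t}=(M_th(\bullet))^2\le M_t1(\bullet)\,M_t(h^2)(\bullet)\le Ce^{\beta t}\,\E_\bullet Z_t .
\]

(iv) The case $p=1$ follows from (i). For $p\ge2$, classify the ordered $p$-tuples of limbs, not all equal, by the split at which their lines of descent first separate. This gives $\E_\tau Z_t^p=M_t1(\tau)+\int_0^tM_sG_{t-s}(\tau)\,ds$, where
\[
G_s(\sigma)=\sum_{\text{splits }\sigma\to(\sigma',\sigma'')}\text{rate}\times\sum_{j=1}^{p-1}\binom pj\E_{\sigma'}Z_s^j\;\E_{\sigma''}Z_s^{p-j}.
\]
Splits have total rate at most $T$, so $G_s\le Ce^{p\beta s}V_{p\theta}$ by induction. By (i), the integral is at most $C|\tau|^{p\theta}\int_0^te^{\beta s}e^{p\beta(t-s)}ds$, which proves (iv).
\end{proof}

\section{Power Law Tails}\label{tails}

We now restore the transitions (c) and (d), and show that they affect the growth of a degree only through constants.

\begin{lemma}\label{degree}
For every integer $p\ge1$ there are $C,a>0$ such that every node process started from $\bullet$ satisfies
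\[
\E\,c(t)^p\le Ce^{p\beta t}\quad(t\ge0),\qquad \Prob\bigl(c(t)\ge ae^{\beta t}\bigr)\ge a\quad(t\ge1).
\]
\end{lemma}

\begin{proof}
The \emph{family} of a set of limbs consists of their descendants under regular transitions, with one convention. When a member is disturbed, we replace it in the family by a fictitious copy of its previous state, which evolves freely and independently. A family has exactly the jump rates of the free process. Conditionally on the past at its starting time, it is therefore a free process.

\emph{Upper bound.} Start a new family whenever a limb is created by (a) or (d), or results from a rearrangement in (c). These events occur at times $t_1<t_2<\cdots$, at rate at most $\Lambda=1+4T$. The $i$th starting limb has size at most $S(t_i)$. Every real limb belongs to a family, so
\[
c(t)\le\sum_{i:\,t_i\le t}Z^{(i)}_{t-t_i}.
\]
Choose $\theta>0$ with $p\theta<\beta$, $2p\theta\le1$ and $2\theta(1+T)\le\beta$. Optional stopping in \eqref{size} gives $\E[S(t_i)^{2p\theta}e^{-p\beta t_i}]\le1$. The rate bound gives $\E e^{-p\beta t_i}\le(\Lambda/(\Lambda+p\beta))^i$. By Lemma~\ref{spectral}(iv) and Cauchy--Schwarz,
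\[
\E\bigl[(Z^{(i)}_{t-t_i})^p;\,t_i\le t\bigr]\le Ce^{p\beta t}\,\E\bigl[S(t_i)^{p\theta}e^{-p\beta t_i}\bigr]\le Ce^{p\beta t}\Bigl(\frac{\Lambda}{\Lambda+p\beta}\Bigr)^{i/2}.
\]
Minkowski's inequality, summed over $i$, gives the first claim.

\emph{Lower bound.} Fix a large $n$. With probability bounded below in terms of $n$ and $T$, the only transitions up to time $1$ are $n$ births at the root. Restart the clock in this state. The constants $C$ below do not depend on $n$ or $t$.

Select all limbs in Lemma~\ref{potential}. Then $e^{\kappa t}\psi(H_t)$ is a supermartingale starting at no more than $C/n$. With probability at least $1-C/\sqrt n$ it never exceeds $1/\sqrt n$, and then $c(t)\ge H_t\ge\sqrt n\,e^{\kappa t}$ for all $t$. So the first time $\chi$ at which $c(t)<\sqrt n\,e^{\kappa t}$ satisfies $\Prob(\chi<\infty)\le C/\sqrt n$.

Let $Z_t$ count the family of the $n$ initial limbs, and put $\nu_t=M_t1(\bullet)$. Its mean is $n\nu_t$. By Lemma~\ref{spectral}(iii) and (iv), its variance is at most $Cn\nu_t^2$. Let $Z_t^\dagger$ count the members descended from copies made up to time $\chi$. Until then each limb is disturbed at rate at most $3Tn^{-1/2}e^{-\kappa s}$, so
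\[
\E Z_t^\dagger\le\int_0^t\frac{3Te^{-\kappa s}}{\sqrt n}\;nM_sM_{t-s}1(\bullet)\,ds\le C\sqrt n\,\nu_t .
\]
By Chebyshev's and Markov's inequalities, with probability at least $1-C/\sqrt n$ we have $\chi=\infty$, $Z_t\ge3n\nu_t/4$ and $Z_t^\dagger\le n\nu_t/4$. On this event $c(t)\ge n\nu_t/2$. Fix $n$ so that the probability is at least $1/2$, and apply Lemma~\ref{spectral}(iii).
\end{proof}

The tail bounds of Theorem~\ref{main} now follow. If $t$ is exponentially distributed with mean one, then $\lceil Ne^{-t}\rceil$ is a uniform node. Thus
\[
Q_N(k)=\int_0^\infty e^{-t}\,\Prob\bigl(k_{\lceil Ne^{-t}\rceil}\ge k\text{ at size }N\bigr)\,dt .
\]
Take $p>1/\beta$. Lemmas~\ref{limit} and~\ref{degree} and Fatou's lemma give
\begin{align*}
\limsup_NQ_N(k)&\le\int_0^\infty e^{-t}\min\bigl(1,Ck^{-p}e^{p\beta t}\bigr)\,dt\le C_2k^{-1/\beta},\\
\liminf_NQ_N(k)&\ge a\int_{1+\beta^{-1}\log(k/a)}^\infty e^{-t}\,dt=C_1k^{-1/\beta}.
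\end{align*}

\section{Between slow and fast optimization}\label{between}

It remains to prove the assertions of Theorem~\ref{main} about $\beta(T)$.

First, $\beta<1$. Suppose $\beta=1$, and take $h$ from Lemma~\ref{spectral}(ii). The ratio $h/V_1$ tends to zero on large trees, so it attains a maximum $b>0$. The function $f=bV_1-h$ is nonnegative, satisfies $Af=f$, and vanishes at some $\tau$. By \eqref{A} it then vanishes at every tree obtained from $\tau$ by births. Hence $h=bV_1$ on arbitrarily large trees, contradicting $h\le CV_\theta$.

Second, $\beta$ is continuous. As a supremum of the continuous functions $\lambda_L(T)$, it is lower semicontinuous. Fix $T_0$, an $L$ with $\lambda_L(T_0)>0$, and $0<\theta<\gamma<\lambda_L(T_0)$. The constants in Lemmas~\ref{potential}--\ref{large} depend on $T$ only through an upper bound on $T$ and lower bounds on $\lambda_L$ and the positive entries of $g$. They can therefore be chosen uniformly near $T_0$, and so can the bound $h\le CV_\theta$. Suppose $T_i\to T_0$ and $\beta(T_i)\to\beta^*$. A subsequence of the eigenfunctions converges to $h^*$ with $h^*(\bullet)=1$, $0\le h^*\le CV_\theta$ and $Ah^*=\beta^*h^*$ at $T_0$. Dynkin's formula and Lemma~\ref{spectral}(i) give
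\[
e^{\beta^*t}=M_th^*(\bullet)\le Ce^{\beta(T_0)t}.
\]
So $\beta^*\le\beta(T_0)$, which is upper semicontinuity.

Finally, we locate the exponent using the smallest limbs. Order them as the single node, the root with one leaf, the root with two leaves, and the three-node path rooted at an end. Then \eqref{rate} and \eqref{A} give
\[
A_3=\begin{pmatrix}
-1&1&0&0\\
2T&-2-T&1&1\\
T&T&-3-T&0\\
T/2&T/2&T&-3-3T/2
\end{pmatrix}.
\]
The upper left $2\times2$ block is $A_2$, so $(\lambda_2+1)(\lambda_2+2+T)=2T$. Since $\lambda_2\le1$, this implies $\lambda_2\ge(T-3)/(T+3)$. Together with $\beta\le T$ we obtain
\begin{equation}
\alpha(T)\ge1+\frac1T\quad(T>0),\qquad 2<\alpha(T)\le2+\frac6{T-3}\quad(T>3).
\end{equation}
Thus $\alpha\to\infty$ as $T\to0$ and $\alpha\to2$ as $T\to\infty$. By continuity, its range is exactly $(2,\infty)$.

For $f=(4,6,5,4)^{\mathsf T}$ we have $A_3f=(2,\,2T-3,\,5T-15,\,4T-12)^{\mathsf T}$. If $T\ge7/2$, this is at least $f/2$, with strict inequality in the second entry. By irreducibility $\beta\ge\lambda_3>1/2$, so $\alpha<3$. This completes the proof of Theorem~\ref{main}. \qed

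\section{Summary and Conclusions}

We have proved that uniform growth combined with selfish, strictly local pathlength optimization produces SF trees at every ratio of timescales. The subtrees hanging from a hub grow and split almost independently of each other. The hub therefore gains links at a rate comparable to its degree, although degree appears in neither the attachment rule nor the objective. The growth rate $\beta$ of this population of subtrees fixes the exponent $\alpha=1+1/\beta$.

For trees this strengthens the main conclusion of \cite{Brede} in three ways. The window of timescales becomes all $T>0$. The interval $2.1<\alpha<4.5$ becomes $(2,\infty)$. No rewiring beyond distance two is needed to reach the empirically relevant range $2<\alpha<3$. Global rewiring, in contrast, gives an exponentially bounded tail for every $m$ and $T$.

Theorem~\ref{main} concerns $m=1$ and $r=2$. The networks simulated in \cite{Brede} contain triangles, so their fitted exponents cannot be compared directly with $\alpha(T)$. Local rewiring with $m\ge2$ or $2<r<\infty$ remains open. The theorem also takes $N\to\infty$ before $k\to\infty$, so it does not describe the few largest hubs of a finite network.

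\end{document}
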